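\documentclass[twocolumn]{aastex631}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Limits on the neutron star radius from tides and from disruption by a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disruptive neutron star-black hole (NSBH) merger encodes the stellar radius twice: in the tidal phase of the inspiral and in the frequency at which the signal shuts off. For a nearby event in Cosmic Explorer, Clarke et al.\ (2023) obtained radius constraints of 0.4\,km from tides and 0.7\,km from disruption, and hypothesised that tides always do better. We show that the ordering depends on the detector. Working at high signal-to-noise ratio, we find the best precision of each measurement over all noise curves with a given sensitivity-bandwidth product. In an analytic model calibrated to their event and analysis band, the limits are 0.17--0.18\,km for disruption and 0.21\,km for tides (90\% intervals). We also give an explicit lossless tuning, with unchanged arm power, for which the disruption constraint is at most 0.26\,km and the tidal constraint is at least 0.29\,km. For two heavier binaries, disruption measured with this tuning beats tides measured with any noise curve of the same sensitivity-bandwidth product. Optical loss restricts these gains, and we bound its effect.
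\end{abstract}

\section{Introduction}\label{sec:intro}

The gravitational-wave catalogue contains several neutron star-black hole (NSBH) mergers \citep{Abbott2021,Abac2024}. Next-generation observatories such as Cosmic Explorer \citep{Abbott2017} should see some that are loud enough to probe the equation of state \citep[e.g.,][]{Lackey2014,Dubey2026}. Matter affects these signals in two ways. Tidal deformation speeds up the inspiral \citep{Flanagan2008}. If the star is torn apart before it plunges, the spectrum also ends at a frequency that depends on the stellar radius \citep{Vallisneri2000,Ferrari2010,Pannarale2015}.

\citet{Maselli2013} included both effects in Fisher forecasts, and \citet{Mandel2014} studied the information carried by an abrupt termination. The most direct comparison is by \citet[][hereafter C23]{Clarke2023}, who injected a favourable binary at 150\,Mpc into two Cosmic Explorer detectors. They recovered the radius to 0.7\,km from the disruption and to 0.4\,km from tides. Because both measurements improve with signal-to-noise ratio (SNR), they hypothesised that tides always give the better radius.

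Such a comparison assumes a noise curve, but an interferometer can trade sensitivity in one band for sensitivity in another. The idea of locating a cutoff with narrow-band detectors goes back to \citet{Cutler1993}, and was applied to NSBH disruption by \citet{Vallisneri2000}. Selected tunings have since been compared for various neutron star measurements \citep{Chatziioannou2015,Martynov2019,Srivastava2022,Akyuz2026}. We know of no study that optimises the two radius measurements over all noise curves. That step is needed to tell whether the ordering found by C23 belongs to the source or to the instrument.

In this Letter we carry out that optimisation, using the classical theory of optimal experimental design \citep{Elfving1952,Kiefer1959}. Section~\ref{sec:model} sets up the waveform and the detectors. Section~\ref{sec:analysis} derives both radius errors for an arbitrary noise curve, together with their attainable limits. Section~\ref{sec:results} shows that, for our model of the C23 binary, the disruption has the tighter limit. It also shows that a simple resonant tuning already reverses their ordering. The appendices prove the numerical bounds. We use no simulations.

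\section{Waveform and detector model}\label{sec:model}

We set $G=c=1$. The black hole has mass $m_1$ and aligned spin $\chi$. The neutron star has mass $m_2$, radius $R$ and deformability $\Lambda$. We write $M=m_1+m_2$, $q=m_2/m_1$ and $\eta=m_1m_2/M^2$. The signal is
\begin{equation}\label{eq:h}
\tilde h(f)=A f^{-7/6}\,e^{-(f/f_d)^5}\,e^{i\psi(f)} .
\end{equation}
Like C23, we let the disruption vary independently of $\Lambda$, so that the two measurements can be separated. Cutoffs of this functional form are used to fit numerical-relativity spectra \citep{Shibata2009}. The exponent is our choice (Appendix~\ref{app:par}).

Let $y$ be the frequency in units of the true $f_d$, and let $v_d=(\pi Mf_d)^{1/3}$. The phase is
\begin{equation}
\psi=\psi_0(f)+2\pi ft_c-\phi_c+\psi_\chi\,\chi\,y^{-2/3}-\Psi\,y^{5/3},
\end{equation}
where $\psi_0$ depends only on the masses and
\begin{align}
\psi_\chi&=\frac{113(m_1/M)^2+75\eta}{128\,\eta\,v_d^2},\\
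\Psi&=\xi\,\frac{9}{16}(12+q)\Big(\frac{m_2}{M}\Big)^3\Lambda\,v_d^5 .
\end{align}
For $\xi=1$ these are the leading spin-orbit and tidal terms \citep{Cutler1994,Flanagan2008}. The leading term understates the tides near merger, so we take $\xi=2.5$, which reproduces the tidal constraint of C23. We also follow C23 in fixing the masses and starting at 100\,Hz. For their binary this is $y_l=0.06$.

To convert to a radius we need
\begin{equation}
n_\Lambda=\frac{\partial\ln\Lambda}{\partial\ln R},\quad
n_f=-\frac{\partial\ln f_d}{\partial\ln R},\quad
\kappa=\frac{\partial\ln f_d}{\partial\chi}.
\end{equation}
We adopt $n_\Lambda=6$. Only the calibrated product $n_\Lambda\xi$ enters our results. We obtain $f_d$, $n_f$ and $\kappa$ from the fit used by C23, namely Equation~4 and Table~I of \citet{Pannarale2015}. Table~\ref{tab:bin} lists the values.

\begin{table}
\caption{Binaries with $m_2=1.2M_\odot$, $R=12$\,km, $\Lambda=960$ and $\chi=0.9$. The first row is the main C23 binary. The quantity $X$ is defined in Equation~\ref{eq:ratio}.}\label{tab:bin}
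\centering
\begin{tabular}{cccccc}
\hline
$q$ & $f_d$ (Hz) & $n_f$ & $\Psi$ (rad) & $|\kappa|/\psi_\chi$ & $X$\\
\hline
1/3 & 1666 & 2.88 & 8.0 & 0.069 & 16.7\\
1/5 & 1762 & 3.00 & 5.1 & 0.078 & 10.1\\
1/8 & 1970 & 2.75 & 3.5 & 0.071 & 7.7\\
\hline
\end{tabular}
\end{table}

We treat the network as one detector with stationary Gaussian noise of spectral density $S(f)$. Its sensitivity-bandwidth product is
\begin{equation}
B=\int_0^\infty\frac{df}{S(f)} .
\end{equation}
For a lossless, shot-noise-limited interferometer, $B$ is set by the arm power, arm length, wavelength and squeezing. Changing the signal extraction only redistributes it \citep{Mizuno1995,Miao2017}. We therefore call $B$ the budget, and describe a noise curve by the probability density
\begin{equation}
\mu(y)=\frac{f_d}{B\,S(f_dy)} .
\end{equation}

We use two explicit curves. The broadband curve,
\begin{equation}\label{eq:bb}
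\mu_{\rm b}=\frac{2}{\pi}\,\frac{p}{p^2+y^2},\qquad p=0.24,
\end{equation}
has a pole at 400\,Hz and stands in for Cosmic Explorer. The resonant curve,
\begin{equation}\label{eq:res}
\mu_{\rm r}=\frac{2}{\pi}\,\frac{p\,y_s^2}{(y^2-y_s^2)^2+p^2y^2},\qquad y_s=0.93,
\end{equation}
has the coupled-cavity form produced by a long signal extraction cavity \citep[e.g.,][]{Martynov2019}. Its resonance lies at 1550\,Hz and is 400\,Hz wide. Both curves integrate to one. Since $\mu_{\rm r}(y_s)=\mu_{\rm b}(0)$, the noise on resonance equals the low-frequency noise of the broadband detector.

\section{Analysis for an arbitrary noise curve}\label{sec:analysis}

At high SNR the parameter covariance is the inverse of the Fisher matrix \citep{Cutler1994},
\begin{equation}
F_{ij}=\N\,{\rm Re}\int_{y_l}^\infty k^2\,(\partial_i\ln\tilde h)(\partial_j\ln\tilde h)^*\,\mu\,dy ,
\end{equation}
where $k(y)=y^{-7/6}e^{-y^5}$ and $\N=4A^2f_d^{-7/3}B$. The derivatives of $\ln\tilde h$ with respect to $\ln A$ and $\ln f_d$ are $1$ and $5y^5$, which are real. Those with respect to $t_c$, $\phi_c$, $\chi$ and $\Lambda$ are imaginary. The matrix therefore splits into an amplitude block and a phase block.

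The inverse marginal variance of a parameter is the squared distance of its derivative from the span of the other derivatives. For $f_d$, $\Lambda$ and $\chi$ these squared distances are proportional to
\begin{align}
J_d&=\min_{a}\int k^2\,(5y^5-a)^2\mu\,dy,\label{eq:Jd}\\
J_\Lambda&=\min_{a,b,c}\int k^2\,(y^{5/3}-by+a-cy^{-2/3})^2\mu\,dy,\label{eq:JL}\\
J_\chi&=\min_{a,b,c}\int k^2\,(y^{-2/3}-by+a-cy^{5/3})^2\mu\,dy,
\end{align}
with all integrals over $y\ge y_l$. None of them can decrease when $\mu$ increases.

The radius inferred from the disruption inherits independent errors from $f_d$ and $\chi$. The radius inferred from tides depends only on $\Lambda$. The two standard deviations of $\ln R$ are thus
\begin{equation}\label{eq:sig}
\sigma_d=\frac{1}{\sqrt\N\,n_f\,\D},\qquad
\sigma_\Lambda=\frac{1}{\sqrt\N\,n_\Lambda\Psi\,\E},
\end{equation}
where
\begin{equation}\label{eq:DE}
\D^{-2}=\frac1{J_d}+\frac{\kappa^2}{\psi_\chi^2J_\chi},\qquad \E^2=J_\Lambda .
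\end{equation}
Their ratio is
\begin{equation}\label{eq:ratio}
\frac{\sigma_d}{\sigma_\Lambda}=X\,\frac{\E}{\D},\qquad X\equiv\frac{n_\Lambda\Psi}{n_f}.
\end{equation}
The distance has cancelled. This confirms the C23 hypothesis in its narrowest reading: for a fixed binary and noise curve, making a loud signal louder does not change the ordering.

We now vary the noise curve. Each $J$ has the form $\min_{c_j}\int(u_0-\sum_{j=1}^nc_ju_j)^2\mu\,dy$, where the $u_j$ are continuous, linearly independent and vanish at infinity. For any such problem,
\begin{equation}\label{eq:minimax}
\sup_\mu J^{1/2}=\min_{c_j}\,\max_{y\ge y_l}\Big|u_0-\sum_{j=1}^nc_ju_j\Big| ,
\end{equation}
and the supremum is approached by placing the budget in at most $n+1$ narrow bands. This duality is due to \citet{Elfving1952} and \citet{Kiefer1959}. We recall its proof.

Let $r$ be the optimal residual on the right, let $E=\max|r|$, and let $K$ be the compact set on which $|r|=E$. Using $r$ as a trial function gives $J\le E^2$ for every $\mu$.

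For the converse, consider the vectors $r(y)\,(u_1(y),\dots,u_n(y))$ with $y\in K$. Their convex hull contains the origin. Otherwise some combination $w$ of $u_1,\dots,u_n$ would have $rw>0$ on $K$, and subtracting a small multiple of $w$ would lower $\max|r|$. By Carath\'eodory's theorem there are at most $n+1$ points $y_i\in K$, with weights $p_i\ge0$ summing to one, such that $\sum_ip_i\,r(y_i)u_j(y_i)=0$ for $j=1,\dots,n$. These are the least-squares equations for $\mu=\sum_ip_i\delta(y-y_i)$, so this $\mu$ has $J=E^2$. Finally, move an arbitrarily small fraction of the budget into $\mu_{\rm b}$. The Gram matrix of the $u_j$ is then invertible, so $J$ varies continuously as the delta functions are broadened. This completes the proof.

One consequence does not depend on the details of Equation~\ref{eq:h}. The cutoff has a single nuisance parameter, $A$, so its optimal detector needs only two bands. At two frequencies, $t_c$ and $\phi_c$ can absorb any tidal phase. As the bands narrow, $J_d$ tends to its supremum while $J_\Lambda\to0$. Hence, \emph{for every disrupting binary of known masses and spin, there are noise curves of the same budget that make $\sigma_d/\sigma_\Lambda$ arbitrarily small}. This holds in any smooth model in which $f_d$ enters only the amplitude and $\Lambda$ only the phase.

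\section{Results and Discussion}\label{sec:results}

A two-band detector is deliberately blind to tides, so a fairer test gives each measurement its own best detector. For $|\kappa|/\psi_\chi\le0.08$, Appendices~\ref{app:tide} and \ref{app:dis} prove that
\begin{align}
1.77&\le\sup_\mu\D\le1.895,\label{eq:Dmax}\\
0.091&\le\sup_\mu\E\le0.093 .\label{eq:Emax}
\end{align}
This is our main result. \emph{The disruption has the tighter limit when $X<19.0$, and the tides have the tighter limit when $X>20.9$.} The C23 binary has $X=16.7$.

The reversal does not require very narrow bands. For the resonant curve, the same appendices prove
\begin{equation}\label{eq:resb}
\D_{\rm r}\ge1.26,\qquad \E_{\rm r}\le0.067 .
\end{equation}
The disruption therefore wins in this single detector whenever $X<18.8$. The broadband curve has $\D_{\rm b}\le0.521$, so retuning improves the disruption constraint by a factor of at least 2.4.

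Table~\ref{tab:res} converts these bounds to 90\% widths, $3.29R\sigma$, for the C23 event. The broadband row agrees with their simulation. Its tidal entry is fitted through $\xi$, while its disruption entry does not depend on $\xi$. The resonant disruption constraint is tighter than both of the C23 constraints. There is also an overall floor: even with both effects combined, no noise curve of this budget gives a width below 0.13\,km (Appendix~\ref{app:dis}).

\begin{table}
\caption{Full 90\% widths of the radius constraint for the C23 binary at 150\,Mpc. The last three rows have the same budget. The broadband row uses approximate quadrature. The last two rows follow from Equations~\ref{eq:Dmax}--\ref{eq:resb}.}\label{tab:res}
\centering
\begin{tabular}{lcc}
\hline
Detector & Disruption (km) & Tides (km)\\
\hline
C23 simulation & $\approx0.7$ & $\approx0.4$\\
Broadband & $\approx0.65$ & $\approx0.4$\\
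Resonant & $\le0.26$ & $\ge0.29$\\
Best for each effect & 0.17--0.18 & 0.21\\
\hline
\end{tabular}
\end{table}

The margin is larger for the heavier black holes of Table~\ref{tab:bin}, because less tidal phase accumulates before disruption. For these we keep $y_l$, $p$ and $y_s$ fixed, which raises the corresponding frequencies by 6\% and 18\%. The resonant detector then has $\sigma_d/\sigma_\Lambda\le0.89$, $0.54$ and $0.41$ for $q=1/3$, $1/5$ and $1/8$. The last two binaries also satisfy $X<1.26/0.093\approx13.5$. For them, disruption in the resonant detector beats tides in \emph{every} detector of equal budget.

The error on the disruption time is proportional to the error on $\ln f_d$. It too shrinks by a factor of at least 2.4, which would take the 0.5\,ms of C23 to about 0.2\,ms. No tuning can gain more than $1.895/0.50\approx3.8$. C23 estimate that a factor of 5--10 is needed to resolve the phase of disruption, so retuning alone cannot achieve that.

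Optical loss is the main practical obstacle. Loss in the signal extraction cavity adds noise proportional to $f^2$ that tuning does not remove \citep{Miao2019}. Suppose this floor is a fraction $\ell$ of the high-frequency asymptote of the broadband curve. Then $\mu\le2p/(\pi\ell y^2)$, and Equation~\ref{eq:gam} gives
\begin{equation}
\D\le0.521\,\ell^{-1/2}
\end{equation}
for every tuning. Reaching $\D=1.26$ therefore requires $\ell<0.18$. This is demanding: \citet{Akyuz2026} report a negligible kilohertz advantage for the current 20\,km post-merger design. Our resonant curve is an ideal instrument, not a forecast for that design. The upper bounds on $\D$ and $\E$ remain valid when noise is added.

The numerical thresholds belong to our waveform model. It uses a Newtonian inspiral amplitude, a fixed cutoff shape, one spin and a rescaled leading-order tidal phase. A starting frequency below 100\,Hz would help the tides more than the disruption. Like C23, we neglect the free spectral range and extrapolate the cutoff fit from $\chi\le0.75$ to $\chi=0.9$. Systematic errors of a few percent in the radius relations would be comparable to the widths in Table~\ref{tab:res}.

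The calibration matters most for $q=1/3$. Matching the ratio $0.7/0.4$, in place of the tidal width alone, gives $X\approx18$ and leaves our conclusions unchanged. Matching the rounded percentages that C23 also quote, 7\% and 3\%, gives $X\approx24$. The tides would then have the tighter limit for that binary.

We do not claim a reversal in broadband Cosmic Explorer itself. Our model puts the broadband break-even point at $X\approx10$, near $q=1/5$. At that mass ratio C23 still find tides ahead, by 5\% against 9\%, using a different window and an upper frequency of 2048\,Hz. Settling this case needs waveforms calibrated to numerical relativity, to which Equation~\ref{eq:minimax} applies unchanged.

\section{Summary and Conclusions}

We have bounded the precision of the tidal and disruption radius measurements over all noise curves with a given sensitivity-bandwidth product. The upper and lower bounds agree to about 2\% for tides and 7\% for disruption. A single number, $X$, decides which measurement has the better limit.

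Tides do not always outperform disruption. For our model of the C23 binary, an ideal resonant tuning takes the disruption constraint from about 0.65\,km to at most 0.26\,km, ahead of the tidal constraint in the same detector. The limit is about 0.18\,km, against 0.21\,km for tides. We have not revisited the comparison with binary neutron stars. With sufficiently low optical loss, however, one NSBH event would give two independent radii of similar precision. This would sharpen the consistency test of nuclear matter proposed by C23.

\appendix

\section{Choice of model parameters}\label{app:par}

\citet{Pannarale2015} define the cutoff as the frequency where $f|\tilde h|$ has fallen by one $e$-fold from its value at the maximum of $f^2|\tilde h|$. For Equation~\ref{eq:h} this is $1.02f_d$, and we identify the two. Their Equation~2 classifies our binaries as disruptive for $1/q<8.6$.

The steepest slope of $e^{-y^5}$ with respect to $\ln y$ is $5/e$. The C23 window has steepest slope $1/\Delta t$ in time. The Newtonian chirp time $f/\dot f$ is 1.7\,ms at disruption, so the slopes agree for $\Delta t\approx0.9$\,ms. This lies between their two choices of 0.6 and 2\,ms.

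We take their SNR of 335 to refer to the analysed band, and read their constraints as full 90\% widths. Since $\int k^2\mu_{\rm b}\,dy\approx62.7$, we have $\sqrt\N\approx42.3$. The widths are then $0.933\,{\rm km}/(n_f\D)$ and $0.933\,{\rm km}/(n_\Lambda\Psi\E)$, with $n_\Lambda\Psi=48$.

Hand quadrature in $\ln y$ with step 0.2 gives $\D_{\rm b}\approx0.50$ and $\E_{\rm b}\approx0.048$, the latter at $(b,a,c)=(0.8615,\,0.1483,\,0.01712)$. The same coarse grid suggests $\E_{\rm r}\approx0.05$, so Equation~\ref{eq:resb} is probably conservative. These estimates serve for calibration and comparison. The proofs below do not use them.

\section{Bounds on the tidal measurement}\label{app:tide}

The residual in Equation~\ref{eq:JL} is $r(y)=P(y)e^{-y^5}$, where
\begin{equation}
P(y)=y^{1/2}-by^{-1/6}+ay^{-7/6}-cy^{-11/6}.
\end{equation}
We use the two trial functions in Table~\ref{tab:trial}.

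\begin{table}[h]
\caption{Trial functions and their extrema, given as (location, value).}\label{tab:trial}
\centering
\begin{tabular}{cccccccc}
\hline
 & $b$ & $a$ & $c$ & $P(0.06)$ & maximum of $P$ & minimum of $P$ & last maximum of $r$\\
\hline
I & 0.925 & 0.1607 & 0.01806 & $-0.0917$ & $(0.090,\,0.0929)$ & $(0.300,\,-0.0923)$ & $(0.891,\,0.0927)$\\
II & 1.11 & 0.2473 & 0.0305 & $-0.2427$ & $(0.100,\,0.2389)$ & $(0.406,\,-0.1041)$ & $(0.980,\,0.0396)$\\
\hline
\end{tabular}
\end{table}

We first check that the tabulated values control $|r|$ everywhere. The coefficients of $P'$ change sign twice. By Descartes' rule, the two listed stationary points of $P$ are its only ones. Set $y_0=0.55$ for trial I and $y_0=0.7$ for trial II. In both cases $P(y_0)<0$ and $P$ increases beyond $y_0$. For $y\le y_0$ we use $|r|\le|P|$. For $y\ge y_0$, the sign of $r'$ is that of $y^{-4}P'-5P$, and
\begin{equation}
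36\,y^{43/6}\,(y^{-4}P')'=259a-81y^{5/3}-31by-451c\,y^{-2/3}<0 ,
\end{equation}
because $81y_0^{5/3}+31by_0>259a$. Thus $y^{-4}P'-5P$ decreases. The listed maximum is therefore the only stationary point of $r$ beyond $y_0$.

\emph{All detectors.} Trial I has $|r|\le0.093$, which gives the upper bound in Equation~\ref{eq:Emax}. It also alternates in sign at the four tabulated points, with $|r|>0.091$ at each. If another residual had $\max|r|\le0.091$, the difference of the two would have three positive zeros. This is impossible for a nonzero combination of three powers of $y$. Equation~\ref{eq:minimax} then gives the lower bound.

\emph{Resonant detector.} Trial II has $P(0.2)=0.030$ and $r(0.65)=-0.0399$. Hence $|r|\le0.243$ everywhere, $|r|\le0.105$ for $y\ge0.2$, and $|r|\le0.040$ for $y\ge0.65$. For $u=y/y_s<1$ we have $\mu_{\rm r}\le\mu_0/(1-u^2)^2$, where $\mu_0=\mu_{\rm r}(0)=0.17665$. This majorant has the antiderivative
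\begin{equation}
\frac{\mu_0y_s}{2}\Big[\frac{u}{1-u^2}+{\rm artanh}\,u\Big].
\end{equation}
The intervals $[0.06,0.2]$ and $[0.06,0.65]$ therefore hold at most 0.026 and 0.173 of the budget. It follows that
\begin{equation}
J_\Lambda\le0.040^2+0.173\,(0.105^2-0.040^2)+0.026\,(0.243^2-0.105^2)<0.067^2 .
\end{equation}

\section{Bounds on the disruption measurement}\label{app:dis}

\emph{Upper bounds.} Let $g=5y^5k=5y^{23/6}e^{-y^5}$. Setting $a=0$ in Equation~\ref{eq:Jd} gives $\D^2\le J_d\le\int g^2\mu\,dy$. The maximum of $g$ is 1.8947, at $y_*^5=23/30$. This proves the upper bound in Equation~\ref{eq:Dmax}. If $\mu\le2p/(\pi\ell y^2)$, then
\begin{equation}\label{eq:gam}
J_d\le\frac{2p}{\pi\ell}\int_0^\infty25\,y^{17/3}e^{-2y^5}dy=\frac{2p}{\pi\ell}\,\frac{5\,\Gamma(4/3)}{2^{4/3}}<\frac{0.521^2}{\ell}.
\end{equation}
The broadband curve satisfies the hypothesis with $\ell=1$.

\emph{Best detector.} Let $z(y)$ be the bracketed residual in $J_d$ or $J_\chi$. Choose points $y_j$ and numbers $\lambda_j$ such that $\sum_j\lambda_jz(y_j)$ does not depend on the coefficients being minimised over. Give the point $y_j$ a share of the budget proportional to $|\lambda_j|/k(y_j)$. The Cauchy--Schwarz inequality yields
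\begin{equation}\label{eq:lines}
J^{1/2}\ge\frac{|\sum_j\lambda_jz(y_j)|}{\sum_j|\lambda_j|/k(y_j)} .
\end{equation}
For $J_d$, take $\lambda=(1,-1)$ at $(y_*,y_l)$. Then $J_d^{1/2}\ge3.8333/(2.0232+0.0376)>1.86$.

For $J_\chi$, define the $\lambda_j$ by
\begin{equation}
\sum_{j=0}^3\lambda_js^j=(s-1)(s-2)(s-2^{5/3})\approx s^3-6.175s^2+11.524s-6.350 .
\end{equation}
The sum $\sum_j\lambda_j(2^jy)^n$ vanishes for $n=0$, $1$ and $5/3$. Hence
\begin{equation}\label{eq:dil}
\sum_j\lambda_j\,z(2^jy)=-1.290\,y^{-2/3}.
\end{equation}
With $y_j=2^jy_l$, Equation~\ref{eq:lines} gives $J_\chi^{1/2}\ge8.417/2.815>2.99$.

Now assign a fraction $\zeta$ of the budget to the second design and the rest to the first. Then $\D^{-2}\le1.86^{-2}/(1-\zeta)+(0.08/2.99)^2/\zeta$. Minimising over $\zeta$ gives $\D^{-1}\le1/1.86+0.08/2.99$, so $\D\ge1.77$.

\emph{Resonant detector: cutoff frequency.} Put $x=\ln(y/y_s)$, $t=\sinh x$ and $\epsilon=p/(2y_s)=0.12903$. Equation~\ref{eq:res} becomes
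\begin{equation}
\mu_{\rm r}\,dy=\frac{\epsilon}{\pi}\,\frac{e^{-x}\,dx}{t^2+\epsilon^2}.
\end{equation}
Consider the band $|t|\le T=19.5^{-1/2}$, which is approximately $0.743\le y\le1.164$. It holds a fraction $(2/\pi)\arctan(T/\epsilon)<0.671$ of the budget. Pairing $x$ with $-x$ and applying the arithmetic-geometric mean inequality gives
\begin{equation}
\int_{\rm band}g^2\mu_{\rm r}\,dy\ge\frac{2\epsilon}{\pi}\,g(y_s)^2\int_0^T\frac{\exp[-2y_s^5(\cosh5x-1)]}{\cosh x}\,\frac{dt}{t^2+\epsilon^2},
\end{equation}
where $g(y_s)^2=3.565$ and $2y_s^5=1.3914$. The ratio $(\cosh5x-1)/t^2=2\sinh^2(5x/2)/\sinh^2x$ increases with $x$ and is below 13.65 at $t=T$. Also $\ln\cosh x\le t^2/2$. The first factor of the integrand is therefore at least $e^{-19.5t^2}\ge1-t^2/T^2$. With $\omega=\epsilon/T=0.5698$,
\begin{equation}
\int_{\rm band}g^2\mu_{\rm r}\,dy\ge\frac{2}{\pi}\,g(y_s)^2\big[(1+\omega^2)\arctan(1/\omega)-\omega\big]>1.87 .
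\end{equation}

It remains to marginalise over the amplitude. We have $\mu_{\rm r}\ge\mu_0$ whenever $y^2\le2y_s^2-p^2$, and in particular for $y\le1.29$. Let $\nu$ equal $\mu_{\rm r}$ on the band, $\mu_0$ on $[0.06,0.5]$, and zero elsewhere, so that $\nu\le\mu_{\rm r}$. The maximum of $gk=5y^{8/3}e^{-2y^5}$ is below 1.45. Therefore
\begin{align}
\int gk\,\nu\,dy&\le1.45\times0.671+5\mu_0\int_0^{0.5}y^{8/3}dy<0.993,\\
\int k^2\nu\,dy&\ge\mu_0\int_{0.06}^{0.5}y^{-7/3}(1-2y^5)\,dy>5.29 .
\end{align}
Minimising over $a$ with the weight $\nu$ gives $J_d\ge1.87-0.993^2/5.29>1.68$.

\emph{Resonant detector: spin.} Split $[0.06,0.96]$ into four octaves and apply the Cauchy--Schwarz inequality to Equation~\ref{eq:dil}:
\begin{equation}
\int k^2z^2\mu_{\rm r}\,dy\ge\mu_0\int_{0.06}^{0.12}\sum_{j=0}^32^jk(2^jy)^2z(2^jy)^2\,dy
\ge\mu_0\int_{0.06}^{0.12}\frac{1.290^2\,y^{-11/3}\,dy}{\sum_j\lambda_j^2\,2^{4j/3}\exp[2(2^jy)^5]} .
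\end{equation}
The denominator is largest at $y=0.12$, where it is $40.3+335.2+254.8+81.7<713$. Since $\int_{0.06}^{0.12}y^{-11/3}dy=572.6$, we obtain $J_\chi>0.23$. Equation~\ref{eq:DE} then gives $\D_{\rm r}^{-2}\le1/1.68+0.08^2/0.23$, so $\D_{\rm r}\ge1.26$.

\emph{Both effects combined.} Now let $R$ determine both $\Lambda$ and $f_d$. The marginal information on $\ln R$ is at most the squared norm of any parameter displacement with $\delta\ln R=1$. Choose the displacements of $t_c$, $\phi_c$ and $\chi$ that produce trial I. Then $|\delta\chi|=c\,n_\Lambda\Psi/\psi_\chi$, and for the C23 binary $|\delta\ln f_d|\le n_f+0.08\,c\,n_\Lambda\Psi<2.96$. For every noise curve the information is therefore at most
\begin{equation}
\N\big[(2.96\times1.895)^2+(48\times0.093)^2\big]<7.17^2\,\N .
\end{equation}
The 90\% width is at least $0.933\,{\rm km}/7.17=0.13$\,km.

\end{document}
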